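# The BIC lack-of-fit test with all n − p singleton models: stable limit, sharp thresholds and local power

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aerts, Claeskens and Hart proved a stable limit for a score approximation to their BIC lack-of-fit statistic, using fewer than $n^{1/8}$ alternative models. They named $n-p$ models as the ideal. We prove the limit and the local power formula in this full range for cosine and Walsh bases, for both the score approximation and the BIC statistic itself. For general bases we find sharp delocalization thresholds, which differ for the two statistics, and compute the shift of the limit law at each threshold.

## 1. Introduction

Aerts, Claeskens and Hart [1], henceforth ACH, test a $p$-parameter generalized linear model against $K$ "singleton" models, each of which adds one orthogonal direction. Let $\mathcal L_j$ be the $j$th likelihood ratio statistic. The BIC approximation $\pi_{\rm BIC}$ to the posterior probability of the null model satisfies
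$$\sqrt n\,\frac{1-\pi_{\rm BIC}}{\pi_{\rm BIC}}=\tilde S_n:=\sum_{j=1}^K e^{\mathcal L_j/2}.$$
Let $S_n$ be the same sum with score statistics in place of the $\mathcal L_j$, and put
$$a_K=\frac{\sqrt\pi}{2}\frac K{\sqrt{\log K}},\qquad b_K=\frac{Ka_K}{\sqrt\pi}\int_1^\infty\frac{\sin(x/a_K)}{x^2\sqrt{\log x}}\,dx .$$

### Previous results

The main theorem of ACH, their Theorem 3, says that under the null hypothesis
$$\frac{S_n-b_K}{a_K}\Rightarrow S,\qquad Ee^{\mathrm iuS}=\exp\Big(-|u|-\frac{2\mathrm i}{\pi}u\log|u|\Big).\tag{1}$$
(The printed statement interchanges $a_K$ and $b_K$.) Their Theorems 4 and 5 give the local power and show that it equals that of the maximum test. All three theorems concern score statistics only. They require $K\le n^{1/8-c}$ and $B_KK^{7/2}\le n^{1/2-c}$, where $B_K$ bounds the basis functions. ACH write: "Ideally, we would allow $K$ to be as large as $n-p$." I know of no later extension of this range.

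Their proof uses Gaussian approximation over convex sets. Sharper bounds of that kind [6, 13] would improve the exponent in that step, but cannot reach the full range. For example, with fair Bernoulli responses, $p=0$ and $K=n$, the score vector lies on a sphere.

Other related work addresses different questions:

- Central limit theorems for rectangles [5] allow large dimension and cover the maximum of the scores, but do not give (1).
- Stable limits for sums of independent random exponentials are known [2, 4].
- Hart [8] studied prior-weighted versions of the statistic.
- Tail approximations are available for model-averaged posterior odds [7] and for combinations of approximate $p$-values [12].
- Ota [9] found a sharp fixed-level threshold for the Cauchy combination of equicorrelated Gaussian statistics. As here, the threshold comes from a drift in the centering.

### New results

1. **The full range.** For cosine and Walsh bases on regular grids and Hölder continuous null regressors, (1) and the power results hold for every $K\to\infty$ with $K\le n-p$. The parameters, the dispersion and the orthogonalization may all be estimated. For arbitrary bases satisfying ACH's conditions, $B_K^2K\log^4K=o(n)$ suffices.
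2. **The BIC statistic itself.** The results hold for $\tilde S_n$. For some non-Gaussian designs we need the fitted canonical parameters to range over a compact interval; see (R3).
3. **Sharp thresholds.** Let $\delta$ bound the entries of the normalized directions. The calibration (1) is valid for $\tilde S_n$ if $\delta\log K\to0$, and for $S_n$ if $\delta\log^2K\to0$. Neither "$\to0$" can be replaced by "$=O(1)$". With a corrected centering, the limit for $\tilde S_n$ holds for $\delta\le(\log K)^{-1/2-\gamma}$ with any $\gamma>0$, and it can fail for $\gamma=0$.

## 2. Setting and results

The responses $Y_1,\dots,Y_n$ are independent, with densities $\exp\{(yg_i-b(g_i))/\phi+c(y,\phi)\}$ from a fixed nondegenerate exponential family. The dispersion $\phi>0$ is fixed. The null model is $g=\Gamma\theta$, where $\Gamma$ is $n\times p$ and $p\ge0$ is fixed. Fix $\theta_0$ and put $g^0=\Gamma\theta_0$. Likelihoods are maximized over $g\in J^n$, where $J$ is the interior of the natural parameter set or a fixed subinterval of it.

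**(R1)** The entries of $\Gamma$ are uniformly bounded, and $\lambda_{\min}(\Gamma^T\Gamma/n)$ is bounded away from $0$. All $g_i^0$ lie in a fixed compact subset of the interior of $J$.

Throughout, $K=K_n\to\infty$ and $K\le n-p$. Let $u_1,\dots,u_K\in\mathbb R^n$ be linearly independent modulo $\operatorname{col}\Gamma$. Apply Gram–Schmidt to the columns of $\Gamma$ followed by the $u_j$, in the inner product
$$\langle x,y\rangle_\theta=n^{-1}\sum_i b''((\Gamma\theta)_i)x_iy_i .$$
Let $v_j(\theta)$ be the vector produced by $u_j$. As in ACH, the procedure uses $\hat v_j=v_j(\hat\theta)$, where $\hat\theta$ is the null maximum likelihood estimator.

Let $D_j$ be twice the increase in $\sup\sum_i(Y_ig_i-b(g_i))$ when $\hat v_j$ is added to the null model. Put
$$\hat Z_j=(n\phi)^{-1/2}\sum_i\{Y_i-b'((\Gamma\hat\theta)_i)\}\hat v_{ij},\qquad \mathcal L_j=\frac{D_j}{\hat\phi_j},\qquad \mathcal Q_j=\frac{\phi}{\hat\phi_0}\hat Z_j^2 ,$$
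so that $S_n=\sum_je^{\mathcal Q_j/2}$.

**(R2)** The dispersion estimates in use satisfy $\max_j|\hat\phi_j/\phi-1|=o_P(\log^{-2}K)$.

This holds if $\phi$ is known or if one $\sqrt n$-consistent estimate is used, as in ACH's theorem. It also covers maximizing over $\phi$ in each model for normal, gamma and inverse Gaussian responses (see the end of Section 6).

Write $w_i=b''(g_i^0)$, $W=\operatorname{diag}(w_i)$, and
$$\varepsilon_i=\frac{Y_i-b'(g_i^0)}{\sqrt{\phi w_i}},\qquad q_j=n^{-1/2}W^{1/2}v_j(\theta_0),\qquad Z_j=q_j\cdot\varepsilon .$$
The $q_j$ are orthonormal in $\mathbb R^n$ and orthogonal to $\mathcal N=W^{1/2}\operatorname{col}\Gamma$.

**Definition.** The system is *$\delta$-flat*, where $\delta=\delta_n$, if $\|q_j\|_\infty\le\delta$ for all $j$ outside a set $\mathcal E$ with $\log(1+|\mathcal E|)=o(\sqrt{\log K})$. Put $G=\{1,\dots,K\}\setminus\mathcal E$.

**(R3)** Either $\mathcal E=\emptyset$ or $\inf_Jb''>0$.

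Condition (R3) is needed only for statements about the $\mathcal L_j$. It holds for normal responses with $J=\mathbb R$, and for every family if $J$ is compact.

Let $\Psi_j$ be the null cumulant generating function of $Z_j$, with third and fourth cumulants $\kappa_{3j}$ and $\kappa_{4j}$. Set
$$t=\sqrt{2\log a_K},\qquad V_j=\int_{\{s:\ s\Psi_j'(s)-\Psi_j(s)\le t^2/2\}}\sqrt{\Psi_j''(s)}\,ds,\qquad \Delta_n=\sum_{j\in G}\frac{V_j-2t}{\sqrt{2\pi}\,a_K}.$$
Thus $V_j$ is the Jeffreys length of a Kullback–Leibler ball in direction $j$. Finally, let $d_K=2\log K-\log\log K-\log\pi$.

**Theorem 1 (null law).** Assume (R1)–(R3), and $\delta$-flatness with $\delta\le(\log K)^{-1/2-\gamma}$ for some fixed $\gamma>0$. Let $g=g^0$.

(a) We have
$$\frac{\tilde S_n-b_K}{a_K}-\Delta_n\Rightarrow S,\qquad P\big(\max_j\mathcal L_j-d_K\le x\big)\to\exp(-e^{-x/2}).$$
In particular, (1) holds for $\tilde S_n$ if and only if $\Delta_n\to0$.

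(b) If $\delta\log K=O(1)$, then
$$\Delta_n=\frac{\log^2K}{9\pi K}\sum_{j\in G}(5\kappa_{3j}^2-3\kappa_{4j})+o(1).$$

(c) If $\delta\log^{3/2}K\to0$, then (a) holds for $S_n$ and $\mathcal Q_j$, with $\Delta_n$ replaced by a deterministic sequence
$$\Delta_n'=(1+o(1))\,\frac{4\log^4K}{63\pi K}\sum_{j\in G}\kappa_{3j}^2 .$$

Both $\kappa_{3j}^2$ and $\kappa_{4j}$ are $O(\delta^2)$. Hence $\Delta_n\to0$ if $\delta\log K\to0$, and $\Delta'_n\to0$ if $\delta\log^2K\to0$. The quantity $(5\kappa_{3j}^2-3\kappa_{4j})/12$ is the classical Bartlett coefficient.

Fix $\alpha\in(0,1)$. The *sum test* rejects when $(\tilde S_n-b_K)/a_K$ exceeds the $1-\alpha$ quantile of $S$. The *maximum test* rejects when $\max_j\mathcal L_j-d_K$ exceeds the $1-\alpha$ quantile of $\exp(-e^{-x/2})$.

**Theorem 2 (power).** Assume (R1)–(R3), and $\delta$-flatness with $\delta\log K\to0$. Let $\mathcal A=\mathcal A_n\subset G$ have fixed cardinality, and let
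$$g=g^0+\sqrt{\phi/n}\,\sum_{j\in\mathcal A}\mu_jv_j(\theta_0),\qquad \mu_j=\mu_{j,n}=O(t).$$
Then both tests have power
$$1-(1-\alpha)\prod_{j\in\mathcal A}\Phi(t-|\mu_j|)+o(1).$$
The same holds for their score versions if $\delta\log^2K\to0$.

In ACH's notation, taking $\mu_j=(\gamma_1+\gamma_2t)\phi_j/\sqrt{a(\eta_0)}$ gives the formula of their Theorems 4 and 5. Here the largest coefficient need not be unique, and the signal frequencies may move with $n$.

**Theorem 3 (bases).** Assume (R1).

(a) Let $U=[u_1,\dots,u_K]$. Suppose, as in ACH's A2 and A4, that $\|u_j\|_\infty\le B_K$ and that $\lambda_{\min}(U^TU/n)$ is bounded away from $0$. Then the system is $\delta$-flat with $\delta=CB_K\sqrt{K/n}+\log^{-3}K$. If the eigenvalue bound holds for $[\Gamma,U]$, one can take $\mathcal E=\emptyset$.

(b) Let the design be a regular midpoint grid in $[0,1]^d$, and let the columns of $\Gamma$ be values of fixed Hölder continuous functions. Take either of the following bases:

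- the tensor cosine basis, ordered by largest frequency (for $d=1$ this is $\cos(\pi kx)$, $0\le k<n$);
- the Walsh–Paley basis, with $d=1$ and $n$ a power of $2$.

Discard each basis vector that lies in the span of $\Gamma$ and the earlier vectors, leaving $u_1,\dots,u_{n-p}$. Then, for every $K\le n-p$ with $K\to\infty$, the system is $\delta$-flat with $\delta=C\log^{-3}K$. If $\operatorname{col}\Gamma$ is spanned by the first $p$ basis vectors, one can take $\mathcal E=\emptyset$.

So in case (b), the limit (1) and Theorem 2 hold for both statistics up to $K=n-p$. In case (a) they hold for $\tilde S_n$ if $B_K^2K\log^2K=o(n)$, and for $S_n$ if $B_K^2K\log^4K=o(n)$.

### Sharpness

Split $n=KL$ observations into $K$ blocks of length $L$.

**Example 1.** Take Poisson responses with mean $1$ and the intercept-only null model. Let $3$ divide $L$. Let $u_j$ equal $2$ on one third of block $j$, $-1$ on the rest of that block, and $0$ elsewhere. Then $\mathcal E=\emptyset$, $\delta^2=2/L$, $\kappa_{3j}^2=1/(2L)$ and $\kappa_{4j}=3/(2L)$. For $\lambda>0$, Theorem 1 gives
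$$\frac{\tilde S_n-b_K}{a_K}\Rightarrow S-\frac{2}{9\pi\lambda}\quad\text{if }L\sim\lambda\log^2K,$$
$$\frac{S_n-b_K}{a_K}\Rightarrow S+\frac{2}{63\pi\lambda}\quad\text{if }L\sim\lambda\log^4K.$$
Thus both thresholds are sharp. If $\log^3K\ll L\ll\log^4K$, the size of the BIC test tends to $\alpha$, while the size of its score approximation tends to $1$.

**Example 2.** Take fair Bernoulli responses, $p=0$, block indicators $u_j$, and $L=\lceil\log K\rceil$. Then $\delta\le(\log K)^{-1/2}$. The variables $e^{\mathcal L_j/2}$ are independent and at most $2^L$. Each has mean at most $L+1$, because each value of the block sum contributes at most $1$ to the mean. Hence
$$\operatorname{Var}(\tilde S_n/a_K)\le K2^L(L+1)/a_K^2\to0 .$$
So for $\gamma=0$ no centering gives the limit $S$.

## 3. Preliminaries and one direction

Constants $c,C$ do not depend on $n$, $K$ or $j$, and estimates hold for large $n$. Write $a=a_K=e^{t^2/2}$. Then $t^2\sim2\log K$ and $K/a\asymp t$. In Sections 3–6 we may assume
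$$t^{-5}\le\delta\le Ct^{-1-2\gamma},$$
by enlarging $\delta$ and decreasing $\gamma$ while keeping $\mathcal E$ fixed.

Let $\psi_i$ be the null cumulant generating function of $\varepsilon_i$, and let $\Psi(y)=\sum_i\psi_i(y_i)$. By (R1), the $\psi_i$ are analytic and uniformly bounded on a fixed complex disc about $0$. On a smaller disc their derivatives of each order are uniformly bounded. Also $\psi_i(0)=\psi_i'(0)=0$ and $\psi_i''(\zeta)=1+O(|\zeta|)$. Therefore
$$\psi_i(x+y)-\psi_i(x)-\psi_i(y)=xy\int_0^1\!\!\int_0^1\psi_i''(ux+vy)\,du\,dv=xy+O\big(|xy|(|x|+|y|)\big).$$
Let $y^0,\dots,y^d$ be complex vectors of small sup norm with $\sum_iy_i^ly_i^{l'}=0$ for $l\ne l'$. Induction on $d$ gives
$$\Big|\Psi\Big(\sum_ly^l\Big)-\sum_l\Psi(y^l)\Big|\le C_d\sum_{l\ne l'}\sum_i|y_i^l|^2|y_i^{l'}|.\tag{2}$$

For $j\in G$ we have $\Psi_j(s)=\Psi(sq_j)$. So for $|s|\le c/\delta$, and in particular for $s=O(t)$,
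$$\Psi_j''(s)=1+O(\delta|s|),\qquad \Psi_j^{(k)}(s)=O(\delta^{k-2})\quad(k\ge3).\tag{3}$$
The same bounds hold for $I_j(z)=\sup_s\{sz-\Psi_j(s)\}$, since $I_j'$ is the inverse of $\Psi_j'$. Define the signed root
$$R_j=\operatorname{sgn}(Z_j)\sqrt{2I_j(Z_j)} .$$

Write $g=g^0+\sqrt\phi\,W^{-1/2}y$. The log-likelihood ratio against $g^0$ is then the concave function
$$\ell(y)=y\cdot\varepsilon-\Psi(y).$$
The alternative in Theorem 2 is $y=h:=\sum_{\mathcal A}\mu_jq_j$. Call its law $P_\mu$, so that $E_\mu e^{y\cdot\varepsilon}=e^{\Psi(h+y)-\Psi(h)}$. The null law $P_0$ is the case $\mathcal A=\emptyset$. Put $G'=G\setminus\mathcal A$.

By (2) and (3), $\log E_\mu e^{\pm2tZ_j}=2t^2+o(t^2)$ uniformly in $j\in G'$. Chernoff's bound gives
$$P_\mu\big(\max_{G'}|Z_j|>2t\big)\le\sum_{G'}P_\mu(|Z_j|>2t)\le2Ke^{-2t^2+o(t^2)}\to0.\tag{4}$$

We use Bikelis's nonuniform Berry–Esseen inequality [3]. If $F$ is the distribution function of a sum of independent centered variables with total variance $1$, then
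$$|F(x)-\Phi(x)|\le CL_3/(1+|x|^3),$$
where $L_3$ is the sum of the third absolute moments.

**Lemma 1.** Under $P_0$, uniformly in $j\in G$ and $0\le x\le2t$, with $\bar\Phi=1-\Phi$:

(a) $P(|R_j|>x)=2\bar\Phi(x)\{1+O(\delta t)\}$.

(b) If $\delta t^3\to0$, then $P(|Z_j|>x)=2\bar\Phi(x)\{\cosh(\kappa_{3j}x^3/6)+O(\delta t)\}$.

(c) $E[e^{R_j^2/2};\,|R_j|\le t]=V_j/\sqrt{2\pi}+O(\delta)$.

(d) $V_j=2t+(5\kappa_{3j}^2-3\kappa_{4j})t^3/36+O(\delta^3t^4)$.

*Proof.* Let $P^s$ have density $e^{sZ_j-\Psi_j(s)}$ with respect to $P_0$. For $s=O(t)$, under $P^s$ the variable $Z_j$ is a sum of independent terms, with mean $\Psi_j'(s)$, variance $\Psi_j''(s)$ and $L_3=O(\delta)$.

*(a) and (b).* We use Cramér's tilting argument. Put $\Lambda(x)=e^{x^2/2}\bar\Phi(x)$. For $0\le s\le3t$, let $z=\Psi_j'(s)$, $\sigma^2=\Psi_j''(s)$ and $r=\sqrt{2I_j(z)}$. Then
$$P(Z_j>z)=e^{-I_j(z)}E^s[e^{-s(Z_j-z)};Z_j>z]=e^{-I_j(z)}\{\Lambda(s\sigma)+O(\delta)\},$$
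because the integrand, as a function of $Z_j$, has total variation at most $2$.

By (3), $s\sigma$, $r$ and $z$ agree up to factors $1+O(\delta t)$. For $x\ge0$, Mills' ratio satisfies $|x\Lambda'(x)|\le\Lambda(x)$ and $\Lambda(x)\ge c/(1+x)$. So the expression in braces equals both $\Lambda(r)$ and $\Lambda(z)$ up to factors $1+O(\delta t)$. The lower tail is treated in the same way. This proves (a). For (b), use also
$$I_j(z)=z^2/2-\kappa_{3j}z^3/6+O(\delta^2z^4),\qquad \delta^2t^4=o(\delta t).$$

*(c).* We compare the maximized likelihood with a Jeffreys mixture, an idea familiar from stochastic complexity [10]. Let $[s_-,s_+]$ be the interval defining $V_j$, and let $z_\pm=\Psi_j'(s_\pm)$. Then $s_\pm\sim\pm t$, and $|R_j|\le t$ is equivalent to $z_-\le Z_j\le z_+$.

Fix $\hat s\in[s_-,s_+]$. Put $z=\Psi_j'(\hat s)$, $\sigma^2=\Psi_j''(\hat s)$ and $y=s-\hat s$. For $|y|\le t$, Taylor's formula and $|e^x-1-x|\le x^2e^{|x|}$ give
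$$e^{sz-\Psi_j(s)}\sqrt{\Psi_j''(s)}=e^{I_j(z)}\sigma e^{-\sigma^2y^2/2}\Big\{1+\Psi_j'''(\hat s)\Big(\frac y{2\sigma^2}-\frac{y^3}6\Big)+O\big(\delta^2(1+y^6)e^{y^2/4}\big)\Big\}.$$
On the rest of $|s|\le3t$, the left side is at most $Ce^{I_j(z)-y^2/4}$. The odd terms integrate to zero, so
$$\sqrt{2\pi}\,e^{I_j(z)}=(1+O(\delta^2))\int_{-3t}^{3t}e^{sz-\Psi_j(s)}\sqrt{\Psi_j''(s)}\,ds .$$
By Fubini's theorem,
$$\sqrt{2\pi}\,E[e^{R_j^2/2};|R_j|\le t]=(1+O(\delta^2))\int_{-3t}^{3t}P^s(z_-\le Z_j\le z_+)\sqrt{\Psi_j''(s)}\,ds.\tag{5}$$

Now take $\hat s=s_+$. By (3),
$$\frac{z_+-\Psi_j'(s)}{\sqrt{\Psi_j''(s)}}=-\sigma y\,(1+O(\delta|y|)),\qquad \sqrt{\Psi_j''(s)}=\sigma+O(\delta|y|).$$
Bikelis's inequality therefore gives
$$\{P^s(Z_j\le z_+)-1_{s\le s_+}\}\sqrt{\Psi_j''(s)}=\sigma\{\Phi(-\sigma y)-1_{y\le0}\}+O\big(\delta/(1+|y|^3)\big).$$
The main term is odd in $y\neq0$ and has Gaussian decay. So the integral of this expression over $|s|\le3t$ is $O(\delta)$. The same argument applies to $P^s(Z_j<z_-)$. The integral in (5) is thus $V_j+O(\delta)$. Since $\delta^2V_j=O(\delta)$, this proves (c).

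*(d).* Drop the index $j$ on the cumulants. Let $r(s)=\operatorname{sgn}(s)\sqrt{2(s\Psi_j'-\Psi_j)}$, which equals $s\{2\int_0^1u\Psi_j''(su)\,du\}^{1/2}$. Expanding by (3) and inverting,
$$s=r-\frac{\kappa_3}3r^2+\Big(\frac{5\kappa_3^2}{18}-\frac{\kappa_4}8\Big)r^3+O(\delta^3r^4).$$
Hence, up to errors $O(\delta^3r^4)$,
$$\int_0^s\sqrt{\Psi_j''}=s+\frac{\kappa_3}4s^2+\Big(\frac{\kappa_4}{12}-\frac{\kappa_3^2}{24}\Big)s^3=r-\frac{\kappa_3}{12}r^2+\frac{5\kappa_3^2-3\kappa_4}{72}r^3 .$$
Subtract the value at $r=-t$ from the value at $r=t$. ∎

## 4. Decoupling

The next lemma replaces multivariate Gaussian approximation. It compares the $Z_j$ with independent variables that keep their non-Gaussian marginal laws. Fix $\omega\in\mathbb R^{\mathcal A}$ and put $\Xi=\exp(\mathrm i\sum_{\mathcal A}\omega_jZ_j)$.

**Lemma 2.** Fix $d\ge1$. For $l\le d$ and $j\in G'$, let $F_{lj}$ be smooth and supported in $[-3t,3t]$, with
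$$|F_{lj}^{(r)}(z)|\le C_r\,t^re^{I_j(z)}/a\qquad(r=0,1,2,\dots).\tag{6}$$
Then, for every $\beta>0$,
$$\sum_{j_1,\dots,j_d\in G'\text{ distinct}}\Big|E_\mu\Big[\Xi\prod_lF_{lj_l}(Z_{j_l})\Big]-E_\mu[\Xi]\prod_lE_0F_{lj_l}(Z_{j_l})\Big|=O(t^{-\beta}).$$

*Proof.* **Step 1: overlaps are small on average.** Put
$$\rho_{jk}=\sum_i\big(q_{ij}^2|q_{ik}|+|q_{ij}|q_{ik}^2\big).$$
For $j,k\in G$ we have $\rho_{jk}\le2\delta$. By orthonormality, the numbers $m_i=\sum_kq_{ik}^2$ satisfy $m_i\le1$ and $\sum_im_i=K$. Cauchy–Schwarz gives
$$\sum_k\rho_{jk}\le\sum_iq_{ij}^2\sqrt{Km_i}+\Big(\sum_im_i^2\Big)^{1/2}\le2\sqrt K .$$
For a tuple $\mathbf j=(j_1,\dots,j_d)$, let $\rho(\mathbf j)$ be the sum of $\rho_{jk}$ over $j\in\mathbf j$ and $k\in(\mathbf j\cup\mathcal A)\setminus\{j\}$. Then
$$\rho(\mathbf j)\le C\delta,\qquad \sum_{\mathbf j}\rho(\mathbf j)\le CK^{d-1/2}.\tag{7}$$

**Step 2: each $F=F_{lj}$ is a mixture of complex exponentials.** Take a smooth $\chi_0$ supported in $[-1,1]$ with $\sum_{k\in\mathbb Z}\chi_0(z-k)=1$. For integers $|k|\le3t+1$, put $s_k=I_j'(k)$ and
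$$H_k(z)=F(z)\chi_0(z-k)e^{-s_kz+\Psi_j(s_k)}.$$
The line $s_kz-\Psi_j(s_k)$ is tangent to $I_j$ at $k$, and $I_j''\le2$ nearby. So (6) gives $|H_k^{(r)}|\le C_rt^r/a$. The Fourier transform of $H_k$ at $x$ is therefore at most $C_ra^{-1}\min\{1,(t/|x|)^r\}$ in modulus, for every $r$.

Put $\tau=t^{1+\gamma/2}$ and $e_j(\zeta)=\exp\{\zeta Z_j-\Psi_j(\operatorname{Re}\zeta)\}$. Fourier inversion and summation over $k$ give
$$F_{lj}(Z_j)=\int e_j(\zeta)\,\lambda_{lj}(d\zeta).$$
Here $\lambda_{lj}$ is a complex measure on $|\operatorname{Re}\zeta|\le4t$ such that, for every $\beta$,
$$|\lambda_{lj}|(\mathbb C)\le Ct^3/K,\qquad |\lambda_{lj}|(|\operatorname{Im}\zeta|>\tau)\le C_\beta t^{-\beta}/K.\tag{8}$$

**Step 3: the exponentials nearly factorize.** Let
$$\mathcal D=E_\mu\Big[\Xi\prod_le_{j_l}(\zeta_l)\Big]-E_\mu[\Xi]\prod_lE_0e_{j_l}(\zeta_l).$$
The second term has modulus at most $1$.

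Suppose first that all $|\operatorname{Im}\zeta_l|\le\tau$. Apply (2) to $y^0=\sum_{\mathcal A}(\mu_j+\mathrm i\omega_j)q_j$ and $y^l=\zeta_lq_{j_l}$. This is allowed because $\delta\tau\to0$. It shows that the first term of $\mathcal D$ equals the second times $\exp\{O(\tau^3\rho(\mathbf j))\}$. Since $\delta\tau^3\le Ct^{2-\gamma/2}=o(\log K)$, we get
$$|\mathcal D|\le K^{o(1)}\rho(\mathbf j).$$

For arbitrary imaginary parts, take absolute values inside the first expectation and use the case just proved with real $\zeta_l$ and $\omega=0$. This gives $|\mathcal D|\le2+K^{o(1)}\rho(\mathbf j)$, and it also justifies Fubini's theorem.

Integrate $\mathcal D$ against $\prod_l\lambda_{lj_l}$. By (8), for every $\beta$, the summand in the lemma is at most
$$K^{-d}\{K^{o(1)}\rho(\mathbf j)+C_\beta t^{-\beta}\}.$$
By (7), the sum is at most $K^{-1/2+o(1)}+C_\beta t^{-\beta}$. ∎

## 5. The limit with known parameters

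We treat two cases together.

- In the *likelihood case*, $X_j=e^{R_j^2/2}/a$ and $\Delta=\Delta_n$.
- In the *score case* we assume $\delta t^3\to0$, and put $X_j=e^{Z_j^2/2}/a$ and
$$\Delta=\Delta_n':=\frac2a\sum_{j\in G}\int_0^tx\Lambda(x)\{\cosh(\kappa_{3j}x^3/6)-1\}\,dx.\tag{9}$$

**Lemma 3.** Under $P_\mu$,
$$\sum_{G'}X_j-\frac{b_K}a-\Delta\Rightarrow S,\qquad P_\mu\big(\max_{G'}X_j\le y\big)\to e^{-2/(\pi y)}\quad(y>0).$$
Moreover $\sum_{G'}X_j=O_P(t^2)$. If $(Z_j-\mu_j)_{j\in\mathcal A}$ converges in law, then each of the two limits holds jointly with it and is independent of its limit.

*Proof.* **Step 1: marginal laws.** Let $\nu(dy)=(2/\pi)y^{-2}dy$ on $(0,\infty)$. Lemma 1(a,b) and Mills' ratio give
$$\sum_{G'}P_0(X_j>y)\to\nu(y,\infty).\tag{10}$$
For any fixed $M$, they also bound the left side by $C_M/y$ on $[a^{-1/2},M]$, and by $Ct/y$ on $(0,a^{-1/2}]$.

We claim that
$$c_n:=\sum_{G'}E_0[X_j;X_j\le1]=\frac{2tK}{\sqrt{2\pi}\,a}+\Delta+o(1)=O(t^2).\tag{11}$$
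In the likelihood case this follows from Lemma 1(c), since $K\delta/a\to0$. In the score case, write
$$E_0[e^{Z_j^2/2};|Z_j|\le t]=1+\int_0^txe^{x^2/2}P_0(|Z_j|>x)\,dx-aP_0(|Z_j|>t).$$
Subtract the same identity for a standard normal variable $N$, for which the left side is $2t/\sqrt{2\pi}$. By Lemma 1(b), the difference is twice the integral in (9), plus $O(\delta t^2)+o(1/t)$. This error is $o(1/t)$, as required. In both cases each term of $c_n$ is $O(t/a)$, so omitting the $K^{o(1)}$ indices outside $G'$ has no effect. This proves (11).

**Step 2: truncated sums.** Let $f\ge0$ be smooth on $[0,\infty)$, equal to $f'(0)y$ near $0$, and eventually constant. Let $0\le\chi\le1$ be smooth, equal to $1$ on $[-2,2]$ and supported in $[-3,3]$. Put
$$\xi_j=f(X_j)\chi(Z_j/t),\qquad T_n=\sum_{G'}\xi_j-f'(0)c_n .$$
Define $T_n^*$ in the same way from independent variables having the $P_0$-laws of the $\xi_j$.

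By (4) and (10),
$$ET_n^*\to\int\{f(y)-f'(0)y1_{y\le1}\}\,d\nu.$$
For $k\ge2$, the $k$th cumulant of $T_n^*$ is $\sum E_0\xi_j^k+o(1)$, because every positive integer moment of $\xi_j$ is $O(t^2/K)$. By (4), (10) and the bounds following (10),
$$\sum_{G'}E_0\xi_j^k=\int_0^\infty(f^k)'(y)\sum_{G'}P_0(X_j>y)\,dy+o(1)\to\int f^k\,d\nu .$$
So all moments of $T_n^*$ converge to those of the variable $T(f)$ defined by
$$\log Ee^{\mathrm iuT(f)}=\int\{e^{\mathrm iuf(y)}-1-\mathrm iuf'(0)y1_{y\le1}\}\,d\nu .$$
This variable has an entire moment generating function.

Every power $\xi_j^k$, as a function of $Z_j$, satisfies (6). Indeed, $(y\,d/dy)^rf^k=O(y)$ for all $r\ge0$. On $[-3t,3t]$, the first derivative of $\log X_j$ with respect to $Z_j$ is $O(t)$, and the higher ones are $O(1)$. In the score case we also use $z^2/2=I_j(z)+o(1)$ on this interval.

Expand $(\sum\xi_j)^r$ into finitely many sums over distinct indices and apply Lemma 2. The error is $O(t^{-\beta})$ for every $\beta$. Since $c_n=O(t^2)$, the error remains negligible after centering by the binomial formula. Thus, for every $r$,
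$$E_\mu[\Xi\,T_n^r]-E_\mu[\Xi]\,E[T(f)^r]\to0.$$
Expand $e^{\mathrm iuT_n}$ to order $2r-1$, and bound the remainder using the case $\omega=0$. This gives
$$\limsup_n\big|E_\mu[\Xi e^{\mathrm iuT_n}]-E_\mu[\Xi]\,Ee^{\mathrm iuT(f)}\big|\le\frac{2u^{2r}E[T(f)^{2r}]}{(2r)!}.$$
The right side tends to $0$ as $r\to\infty$. Hence $T_n\Rightarrow T(f)$, with the stated asymptotic independence. By (4), the factors $\chi(Z_j/t)$ may now be dropped.

**Step 3: the maximum.** Fix $0<y<y'$. Take $f$ equal to $0$ on $[0,y]$ and to $1$ on $[y',\infty)$. Then $T(f)$ is the sum of $f$ over a Poisson process with intensity $\nu$. We have
$$\{\max X_j\le y\}\subset\Big\{\sum f(X_j)<\tfrac12\Big\}\subset\Big\{\sum f(X_j)\le\tfrac12\Big\}\subset\{\max X_j\le y'\},$$
and the same inclusions hold for the Poisson points. Apply the portmanteau theorem and let $y'-y\to0$. This gives the limit for the maximum, including its joint form.

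**Step 4: the sum.** Take $f(y)=y$ on $[0,M]$ and let $M\to\infty$. By Step 3, the limiting probability that this truncation changes the sum is $O(1/M)$. Hence $\sum_{G'}X_j-c_n$ converges, also jointly, to the law with log characteristic function
$$\int(e^{\mathrm iuy}-1-\mathrm iuy1_{y\le1})\,d\nu .$$

Let $X^\circ=e^{N^2/2}/a$. A change of variables gives $b_K/a=KE\sin X^\circ$, and $KE[X^\circ;X^\circ\le1]=2tK/(\sqrt{2\pi}a)$. The tail estimates of Step 1 also hold for $KP(X^\circ>y)$. With (11), they give
$$\frac{b_K}a+\Delta-c_n\to\int(\sin y-y1_{y\le1})\,d\nu .$$
Finally,
$$\int(e^{\mathrm iuy}-1-\mathrm iu\sin y)\,d\nu=-|u|-\frac{2\mathrm i}\pi u\log|u|,$$
which identifies the limit as $S$. ∎

## 6. Estimated parameters and directions

We perturb the Gram–Schmidt vectors one at a time. This costs no power of $K$ and needs no conditioning assumption on the $u_j$.

**Lemma 4.** Under $P_\mu$, assuming (R1), and (R3) for the last assertion,
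$$\max_{j\le K}|\hat Z_j-Z_j|=O_P(t^2/\sqrt n),\qquad \max_{j\in G}|D_j/\phi-R_j^2|=O_P(t^3/\sqrt n),$$
$$\max_{j\in\mathcal E}\hat Z_j^2=o_P(t^2),\qquad \max_{j\in\mathcal E}D_j=o_P(t^2).$$

*Proof.* Since $K\le n$, every power of $t$ is $o(\sqrt n)$.

**Step 1: the null fit.** By (R1), $\|x\|_\infty\le Cn^{-1/2}\|x\|$ for $x\in\mathcal N$. We have $E_\mu\varepsilon=\nabla\Psi(h)$, with coordinates $h_i+O(h_i^2)$, and $h\perp\mathcal N$. So the projection $\varepsilon_{\mathcal N}$ of $\varepsilon$ on $\mathcal N$ has mean $O(t^2/\sqrt n)$ and bounded covariance.

For $x\in\mathcal N$ with $\|x\|=B$ fixed, $\ell(x)\le B\|\varepsilon_{\mathcal N}\|-B^2/4$. Since $\ell$ is concave and $\ell(0)=0$, its maximizer $\hat x$ on $\mathcal N$ has norm $O_P(1)$. Hence $\hat\theta-\theta_0=O_P(n^{-1/2})$.

**Step 2: the directions are Lipschitz in $\theta$.** Let $\theta,\theta'$ be near $\theta_0$, and put $\eta=C|\theta-\theta'|$. Then
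$$|\langle x,y\rangle_\theta-\langle x,y\rangle_{\theta'}|\le\eta\|x\|_\theta\|y\|_\theta .$$
Write $v'=v_j(\theta')=\lambda v_j(\theta)+f$, where $\lambda>0$ and $f\in\operatorname{span}(\Gamma,u_1,\dots,u_{j-1})$. Then
$$\|f\|_\theta^2=\langle v',f\rangle_\theta-\langle v',f\rangle_{\theta'}\le\eta\|v'\|_\theta\|f\|_\theta,\qquad \lambda^2+\|f\|_\theta^2=\|v'\|_\theta^2=1+O(\eta).$$
Thus $\|f\|_\theta=O(\eta)$ and $\lambda=1+O(\eta)$. So $q_j(\theta)=n^{-1/2}W^{1/2}v_j(\theta)$ is Lipschitz near $\theta_0$, uniformly in $j$ and $n$. With $\hat q_j=q_j(\hat\theta)$, we obtain
$$\max_j\|\hat q_j-q_j\|=O_P(n^{-1/2}).\tag{12}$$

**Step 3: the scores.** Put $\varepsilon'=\varepsilon-E_\mu\varepsilon$. For every unit vector $y$ and $|s|\le c$, we have $\log E_\mu e^{sy\cdot\varepsilon'}\le Cs^2$. So $y\cdot\varepsilon'$ has bounded subexponential Orlicz norm. The increments of the process $\theta\mapsto(q_j(\theta)-q_j)\cdot\varepsilon'$ therefore have norm at most $C|\theta-\theta'|$.

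For such a process, the chaining inequality [11, Corollary 2.2.5] bounds the norm of the supremum of the increments by a constant times the integral of $\log(1+\text{packing number})$. On a ball of radius $r$ in $\mathbb R^p$, this is at most $Cr$. Take $r=Bn^{-1/2}$ with $B$ large, and use a union bound over $j$. Together with (12) and $\|E_\mu\varepsilon\|=O(t)$, this gives
$$\max_j|(\hat q_j-q_j)\cdot\varepsilon|=O_P(t^2/\sqrt n).\tag{13}$$

Now $\hat Z_j=\hat q_j\cdot(\varepsilon-\nabla\Psi(\hat x))$. We have $q_j\cdot\hat x=0$ and
$$\|\nabla\Psi(\hat x)-\hat x\|\le C\|\hat x\|_\infty\|\hat x\|=O_P(n^{-1/2}).$$
The first assertion follows from (12) and (13).

**Step 4: likelihood ratios for $j\in G$.** For $j\in\mathcal A$, $Z_j$ has mean $O(t)$ and bounded variance. With (4), there is a constant $B$ such that $\max_G|Z_j|\le Bt$ with probability tending to $1$. Consider the region
$$\mathcal R=\{(x,s):x\in\mathcal N,\ \|x\|\le t,\ |s|\le3Bt\}.$$
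On $\mathcal R$ we have $\|x+s\hat q_j\|_\infty=o_P(1)$, so the constraint $g\in J^n$ is satisfied. By (2), (12) and (13), uniformly on $\mathcal R$ and in $j\in G$,
$$\ell(x+s\hat q_j)=\ell(x)+\ell(sq_j)+O_P(t^3/\sqrt n).\tag{14}$$

The function $\ell(x)+\ell(sq_j)$ has Hessian at most $-\frac12\mathrm{Id}$ on $\mathcal R$. With probability tending to $1$, its maximizer $(\hat x,I_j'(Z_j))$ is at distance at least $ct$ from the boundary. Its boundary values are then at least $ct^2$ below its maximum, which is $\ell(\hat x)+R_j^2/2$. By (14) and concavity, the left side of (14) also attains its global maximum in $\mathcal R$. Taking maxima in (14) proves the second assertion.

**Step 5: exceptional directions.** For $j\in\mathcal E$ we have $q_j\perp h$, so
$$E_\mu Z_j=O(\|h\|_\infty\|h\|)=O(\delta t^2)=o(t).$$
The subexponential bound gives $\max_{\mathcal E}|q_j\cdot\varepsilon'|=O_P(\log(2+|\mathcal E|))=o_P(t)$. Hence $Z_j$, $\hat Z_j$ and $\hat q_j\cdot\varepsilon$ are $o_P(t)$, uniformly on $\mathcal E$.

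If $\inf_Jb''>0$, then $\Psi(y)\ge c\|y\|^2$ for all admissible $y$. By (12), with probability tending to $1$,
$$\ell(x+s\hat q_j)\le\|x\|\|\varepsilon_{\mathcal N}\|+|s||\hat q_j\cdot\varepsilon|-c(\|x\|^2+s^2).$$
Since $\ell(\hat x)\ge0$, it follows that $D_j\le C\{\|\varepsilon_{\mathcal N}\|^2+(\hat q_j\cdot\varepsilon)^2\}=o_P(t^2)$. ∎

**Proof of Theorem 1.** By Lemma 4 and (R2), uniformly in $j\in G$,
$$\mathcal L_j=R_j^2+o_P(t^{-2}),\qquad \mathcal Q_j=Z_j^2+o_P(t^{-2}).$$
Since $\sum_{G'}X_j=O_P(t^2)$, these errors change the normalized sum over $G'$ by $o_P(1)$. The exceptional directions contribute at most $|\mathcal E|e^{o_P(t^2)}/a=o_P(1)$. So Lemma 3 remains true when $X_j$ is replaced by $e^{\mathcal L_j/2}/a$ (or by $e^{\mathcal Q_j/2}/a$) and $G'$ by the set of all $j\notin\mathcal A$.

Take $\mathcal A=\emptyset$. Since $e^{(d_K+x)/2}/a=(2/\pi)e^{x/2}$, we obtain (a) and the limits in (c).

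Part (b) follows from Lemma 1(d), using $K/a=2\sqrt{\log K/\pi}$ and $\delta^3t^5\to0$. For (c), note that $x\Lambda(x)\to(2\pi)^{-1/2}$ and $\kappa_{3j}t^3\to0$. So the integral in (9) is $(1+o(1))\kappa_{3j}^2t^7/(504\sqrt{2\pi})$, uniformly in $j$. This gives the formula for $\Delta_n'$. ∎

**Proof of Theorem 2.** Since $\delta t^2\to0$,
$$\log E_\mu\Xi=\Psi\Big(h+\mathrm i\sum_{\mathcal A}\omega_jq_j\Big)-\Psi(h)=\mathrm i\,\omega\cdot\mu-\|\omega\|^2/2+o(1).$$
Thus $(Z_j-\mu_j)_{j\in\mathcal A}$ converges to a standard normal vector. By (3), $R_j-Z_j=O_P(\delta t^2)=o_P(1)$ for $j\in\mathcal A$.

It suffices to consider subsequences along which the signs of the $\mu_j$ are constant and $|\mu_j|-t\to z_j\in[-\infty,\infty]$. Then
$$(|R_j|-t)_{j\in\mathcal A}\Rightarrow(N_j+z_j)_{j\in\mathcal A},$$
with independent standard normal $N_j$. No coordinate of this limit has an atom at $0$. Also
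$$\log(e^{\mathcal L_j/2}/a)=\tfrac12(|R_j|-t)(|R_j|+t)+o_P(1).$$
So, with probability tending to $1$, one of two events occurs.

- Some $j\in\mathcal A$ has $|R_j|>t$ and $e^{\mathcal L_j/2}/a>t$. Then both tests reject, outside an event of vanishing probability.
- Every $j\in\mathcal A$ has $|R_j|<t$ and $e^{\mathcal L_j/2}/a<1/t$. Then the signal terms are negligible.

The second event has limiting probability $\prod_j\Phi(-z_j)$. By Lemma 3, as extended in the previous proof, it is asymptotically independent of the statistics formed from $j\notin\mathcal A$. Since $\Delta_n\to0$, each of those statistics accepts with limiting probability $1-\alpha$. This proves the formula. The score case is identical, with $Z_j$ in place of $R_j$. ∎

**Maximizing over the dispersion.** Let $\phi_j^{\rm ML}$ be the maximum likelihood estimate of $\phi$ in model $j$. Evaluating each likelihood at the other model's estimate shows that the likelihood ratio statistic lies between $D_j/\phi_0^{\rm ML}$ and $D_j/\phi_j^{\rm ML}$. It therefore has the form $D_j/\hat\phi_j$, with $\hat\phi_j$ between the two estimates.

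For normal, gamma and inverse Gaussian responses, $\phi_j^{\rm ML}$ is a fixed smooth function of the fitted deviance divided by $n$. By Lemma 4 and its proof, which do not use (R2), the fitted deviances differ from the deviance at the true $g$ by $O_P(t^2)$, uniformly in $j$. The latter is a sum of i.i.d. variables with finite variance. Hence $\max_j|\phi_j^{\rm ML}-\phi|=O_P(n^{-1/2})$, and (R2) holds.

## 7. Proof of Theorem 3

Put $\eta=\log^{-3}K$. Both parts use the following observation. Let $\Pi$ be the orthogonal projection on a subspace $\mathcal U$. The restriction of $I-\Pi$ to $\mathcal U+\mathcal N$ is a contraction of rank at most $p$. Hence any orthonormal vectors $q_j\in\mathcal U+\mathcal N$ satisfy
$$\sum_j\|(I-\Pi)q_j\|^2\le p.\tag{15}$$
In particular, all but $p\eta^{-2}$ of them have $\|q_j\|_\infty\le\|\Pi q_j\|_\infty+\eta$.

*(a).* Let $\mathcal U=W^{1/2}\operatorname{col}U$. For $y=n^{-1/2}W^{1/2}Ux$ we have $\|y\|\ge c\|x\|$ and $\|y\|_\infty\le CB_K\sqrt{K/n}\,\|x\|$. Now apply (15). If $[\Gamma,U]$ satisfies the eigenvalue bound, the same sup norm estimate holds on all of $\mathcal U+\mathcal N$, and there are no exceptions.

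*(b).* Let $f_1,\dots,f_n$ be the full basis, normalized to be orthonormal in $\mathbb R^n$. Then $\|f_k\|_\infty\le Cn^{-1/2}$. Let $\mathcal F_k=\operatorname{span}(f_1,\dots,f_k)$, with $\mathcal F_k=\{0\}$ for $k\le0$ and $\mathcal F_k=\mathbb R^n$ for $k\ge n$.

**Step 1: the inverse weight is nearly banded.** There are a diagonal matrix $A$ and an integer $M\le Cn^{1-c}$ such that
$$\|A-W^{-1}\|\le Cn^{-c},\qquad A\mathcal F_k\subset\mathcal F_{k+M}\quad\text{for all }k.\tag{16}$$
To see this, note that the $1/w_i$ are the values of a fixed Hölder function $1/w$.

For cosines, write $n=n_1^d$. Take $A$ from the Fejér mean of degree $r=\lfloor\sqrt{n_1}\rfloor$ of the even periodic extension of $1/w$. Its uniform error is $O(r^{-c})$. Multiplication by it raises each frequency by at most $r$, so $M=d(r+1)n_1^{d-1}$ works.

For Walsh functions, approximate $1/w$ by a step function on $M\asymp\sqrt n$ equal dyadic intervals. This is a combination of the first $M$ Walsh functions. Multiplication of Walsh functions adds their indices digitwise modulo $2$, so it raises an index by less than $M$.

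Since $K\le n$, we may enlarge $M$ in (16) to $\lceil n\eta^2\rceil$ and bound the approximation error by $\eta$.

**Step 2: vectors in a frequency window are flat.** Let $\Pi_k$ be the orthogonal projection on $W^{1/2}\mathcal F_k$. Let $y=W^{1/2}v$ lie in the range of $\Pi_{k+M}-\Pi_k$. Then $v\in\mathcal F_{k+M}$ and $Wv\perp\mathcal F_k$. For $f\in\mathcal F_{k-M}$ we have $Af\in\mathcal F_k$, and so
$$|v\cdot f|=|Wv\cdot(W^{-1}-A)f|\le C\eta\|v\|\|f\| .$$
Thus the component of $v$ in $\mathcal F_{k-M}$ has norm at most $C\eta\|v\|$. The remaining component involves at most $2M$ basis vectors, so its sup norm is at most $C\sqrt{M/n}\,\|v\|$. Hence
$$\|y\|_\infty\le C\eta\|y\|.\tag{17}$$

**Step 3: counting exceptions.** Let $k\ge0$ be a multiple of $M$. Consider the $q_j$ produced by the basis vectors $f_l$ with $k<l\le k+M$. They satisfy $\Pi_kq_j=0$ and lie in $W^{1/2}\mathcal F_{k+M}+\mathcal N$. By (15) and (17), all but $p\eta^{-2}$ of them have $\|q_j\|_\infty\le C\eta$.

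There are at most $\eta^{-2}+1$ such blocks. Therefore $|\mathcal E|\le2p\log^{12}K$, as flatness permits. If $\operatorname{col}\Gamma=\mathcal F_p$, then $\mathcal N\subset W^{1/2}\mathcal F_{k+M}$ for every block, and there are no exceptions. ∎
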